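\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sv}{\mathbb S}
\newcommand{\Id}{\mathbb I}
\newcommand{\vr}{\varrho}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\weakstar}{\stackrel{*}{\rightharpoonup}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\esssup}{ess\,sup}
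\allowdisplaybreaks[2]

\title{The one-velocity Baer--Nunziato limit without exact segregation,\\ for adiabatic exponents above $9/8$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider two viscous compressible fluids with a common velocity in a bounded three-dimensional domain. We assume only that the initial densities generate a Young measure with one atom for each fluid, so the fluids may overlap. For independent adiabatic exponents $\gamma^\pm>9/8$, we prove that every such sequence of weak solutions with bounded energy has a subsequence converging to a weak solution of the one-velocity Baer--Nunziato system. Burtea and Zatorska proved this for exactly segregated data and $\gamma^\pm\ge9/5$, and left the case of overlaps open. We also construct global energy-admissible weak solutions of the Baer--Nunziato system for all $\gamma^\pm>9/8$. For the barotropic Navier--Stokes equations with $\gamma>9/8$, we show that every finite atomic structure of the density oscillations is propagated.
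\end{abstract}

\section{Introduction}

Two compressible fluids move with the same velocity and are initially interleaved on a scale that tends to zero. Which equations describe the limit? Burtea and Zatorska \cite{BZ} recently answered this question for finite-energy weak solutions: the limit solves the viscous one-velocity version of the model of Baer and Nunziato \cite{BN}.

Their theorem has two restrictions. Both adiabatic exponents must be at least $9/5$, which makes the densities square integrable but excludes air ($7/5$) and monatomic gases ($5/3$). Moreover, the fluids must be exactly segregated. It is left open in \cite[Section~1.3]{BZ} whether the conclusion depends only on the Young measure of the initial data. We show that it does, and we lower the threshold to $9/8$.

\subsection{The mesoscopic model and oscillatory data}
Let $\Omega\subset\R^3$ be a bounded domain of class $C^{2+\varsigma}$, $\varsigma>0$, and let $Q_T=(0,T)\times\Omega$. The partial densities $r,q\ge0$ and the velocity $u$ satisfy
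\begin{equation}\label{eq:two}
\left\{\begin{aligned}
&\partial_tr+\diver(ru)=0,\qquad \partial_tq+\diver(qu)=0,\\
&\partial_t((r+q)u)+\diver((r+q)u\otimes u)+\nabla P_\eps(r,q)=\diver\Sv(Du),
\end{aligned}\right.
\end{equation}
with $u=0$ on $\partial\Omega$. Here $\Sv(Du)=2\mu Du+\lambda\diver u\,\Id$, with $\mu>0$ and $\lambda+\frac23\mu\ge0$, and we put $\kappa=2\mu+\lambda$. The pressure is
\[
P_\eps(r,q)=p_+(r)+p_-(q)+\eps(r+q)^\Gamma,\qquad p_\pm(z)=z^{\gamma^\pm},\qquad \Gamma=\max\{4,\gamma^+,\gamma^-\}.
\]
The model of interest is $\eps=0$. We allow $\eps>0$ so that the same theorem applies to approximate solutions.

Fix measurable profiles with
\begin{equation}\label{eq:profiles}
0\le\alpha^0\le1,\qquad \vr_\pm^0\ge0,\qquad \vr_+^0>0\ \text{ on }\{\alpha^0>0\},
\end{equation}
and set $R^0=\alpha^0\vr_+^0$, $Q^0=(1-\alpha^0)\vr_-^0$. We consider initial densities $(r_k^0,q_k^0)$ that generate the Young measure
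\begin{equation}\label{eq:nu0}
\nu^0=\alpha^0\delta_{(\vr_+^0,0)}+(1-\alpha^0)\delta_{(0,\vr_-^0)}.
\end{equation}
This means that $B(r_k^0,q_k^0)\weakstar\av{\nu^0,B}$ in $L^\infty(\Omega)$ for every bounded continuous $B$. The data of \cite{BZ}, namely $(\chi_k\vr_+^0,(1-\chi_k)\vr_-^0)$ with $\chi_k\in\{0,1\}$ and $\chi_k\weakstar\alpha^0$, are an example. Condition \eqref{eq:nu0} also permits thin mixing layers, and traces of each fluid inside the other.

\subsection{The macroscopic system and the main result}
The limit system is
\begin{equation}\label{eq:BN}
\left\{\begin{aligned}
&\partial_tR+\diver(RU)=0,\qquad \partial_tQ+\diver(QU)=0,\\
&\partial_t\alpha+\diver(\alpha U)=\alpha\diver U+\omega_{BN},\\
&\partial_t((R+Q)U)+\diver((R+Q)U\otimes U)+\nabla p_{BN}=\diver\Sv(DU).
\end{aligned}\right.
\end{equation}
Here $R=\alpha\vr_+$, $Q=(1-\alpha)\vr_-$, the density of an absent phase is set to zero, and
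\[
p_{BN}=\alpha p_+(\vr_+)+(1-\alpha)p_-(\vr_-),\qquad
\omega_{BN}=\frac{\alpha(1-\alpha)}{\kappa}\,[p_+(\vr_+)-p_-(\vr_-)].
\]
Theorem~\ref{thm:main} states that for $\gamma^\pm>9/8$ the structure \eqref{eq:nu0} persists, and that its weights and atoms solve \eqref{eq:BN}. Theorem~\ref{thm:exist} gives global weak solutions of \eqref{eq:BN} in the same range. It also gives segregated solutions of \eqref{eq:two} when one exponent is at least $2$, as for a stiff liquid and air. Theorem~\ref{thm:NS} treats the barotropic Navier--Stokes equations.

\subsection{General background and outline of the proof}
Serre \cite{Serre91} and Hillairet \cite{Hil} described how density oscillations propagate in a single fluid. Hillairet observed that atomic Young measures lead to multifluid systems, and asked whether these arise as limits of finite-energy solutions. Atomic measures were shown to persist for solutions with bounded density in \cite{BHu,BHi}, and for segregated finite-energy solutions in \cite{BZ}. Weak solutions of \eqref{eq:two} were constructed in \cite{VWY,NP,Wen}, always with square integrable densities. Below $9/5$, the global existence theory for \eqref{eq:BN} has been limited to measure-valued solutions \cite{CPZ}.

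For one fluid, weak solutions exist when $\gamma\ge9/5$ \cite{Lions}, and more generally when $\gamma>3/2$ \cite{FNP}. Building on Serre's compensated integrability \cite{Serre18}, Hong, Peng and Zhu \cite{HPZ} reached $\gamma>4/3$ on the torus, and announced the same range for bounded domains. Liu and Zhang \cite{LZ} then reached $\gamma>9/8$ in $\R^3$. The one-fluid case of Theorem~\ref{thm:exist} extends their range to bounded domains with the no-slip condition.

The proof has three parts.
\begin{enumerate}
\item \emph{The momentum is slightly better than $H^{-1}$.} This yields the convergence of the convective term and the effective viscous flux identity. This criterion, the exponent $9/8$, and the plan of combining a projected determinant inequality with the momentum equation are due to Liu and Zhang \cite{LZ}. Their theorem does not cover our setting, so we prove a local version that requires only a lower bound on the pressure.

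\item \emph{The overlap is conserved.} The integral of $rq/(r+q)$ does not depend on time. Hence the limiting Young measure lives on the two axes, even if no member of the sequence is segregated. It splits into two measures, each solving a linear equation of Hillairet's type.

\item \emph{This linear equation preserves point masses.} We use the phasewise entropy defect of \cite{BZ}. There it is controlled by $L^2$ bounds on the densities, which we do not have. We use instead that the viscous dissipation controls the variance of the pressure. This is a phasewise form of Feireisl's bound on the oscillation defect \cite{Fei}, and it works for every $\gamma>1$.
\end{enumerate}

\paragraph{Organization of the paper.}
Section~\ref{sec:def} contains the definitions and statements. Section~\ref{sec:prelim} gives the uniform estimates, Section~\ref{sec:pressure} identifies the Young measure, and Section~\ref{sec:energy} treats the energy. Section~\ref{sec:cons} proves Theorems~\ref{thm:exist} and~\ref{thm:NS}.

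\section{Definitions and main results}\label{sec:def}

We say that $h$ \emph{is transported by $u$ with source $f$ and datum $h^0$} if
\begin{equation}\label{eq:transport}
\int_{Q_T}(h\,\partial_t\psi+hu\cdot\nabla\psi+f\psi)+\int_\Omega h^0\psi(0)=0
\qquad\text{for all }\psi\in C_c^\infty([0,T)\times\overline\Omega).
\end{equation}
Let $\mathcal B_0$ be the set of $b\in C^1([0,\infty))$ that are constant near infinity. Let $\mathcal B$ be the set of $b\in C([0,\infty))\cap C^1((0,\infty))$ such that $b$ and $zb'$ are bounded and $zb'\to0$ as $z\to0$. Write $b^\sharp=b-zb'$.

For each $b\in\mathcal B$ there are $b_\delta\in\mathcal B_0$ such that $b_\delta\to b$ and $b_\delta^\sharp\to b^\sharp$ pointwise and boundedly. Indeed, take $b(\delta+\tau_\delta(z))$, with $\tau_\delta$ a smooth concave truncation at height $1/\delta$. The renormalized identities below therefore extend from $\mathcal B_0$ to $\mathcal B$. We shall often use
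\[
T_n(z)=\frac{nz}{n+z}\in\mathcal B,\qquad T_n^\sharp=\frac{T_n^2}{n}.
\]

\subsection{Weak solutions}
Put $H_\pm=p_\pm/(\gamma^\pm-1)$ and $H_\eps(r,q)=H_+(r)+H_-(q)+\eps(r+q)^\Gamma/(\Gamma-1)$. The quotient $|m|^2/\vr$ is $0$ if $\vr=0=m$, and $+\infty$ if $\vr=0\ne m$.

\begin{definition}\label{def:two}
Let $E^0=\int_\Omega\bigl[\frac{|m^0|^2}{2(r^0+q^0)}+H_\eps(r^0,q^0)\bigr]<\infty$. A triple $(r,q,u)$ with $r,q\ge0$ and $u\in L^2(0,T;H_0^1(\Omega))$ is an \emph{energy-admissible weak solution} of \eqref{eq:two} if the following hold.
\begin{enumerate}
\item[(a)] For $y=r,q$, the function $y$ is transported by $u$ with source $0$ and datum $y^0$. For $b\in\mathcal B_0$, the function $b(y)$ is transported with source $b^\sharp(y)\diver u$ and datum $b(y^0)$.
\item[(b)] The momentum equation, with initial momentum $m^0$, holds against test functions in $C_c^\infty([0,T)\times\Omega;\R^3)$.
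\item[(c)] For almost every $\tau$,
\begin{equation}\label{eq:energy}
\int_\Omega\bigl[\tfrac12(r+q)|u|^2+H_\eps(r,q)\bigr](\tau)+\int_0^\tau\!\!\int_\Omega\Sv(Du):Du\le E^0.
\end{equation}
\item[(d)] $\min\{r,q\}\in L^2(Q_T)$.
\end{enumerate}
\end{definition}

Condition (d) replaces the requirement $r,q\in L^2(Q_T)$ of \cite[Definition~1]{BZ}. It holds for the solutions considered there, for every segregated solution, and for every solution when $\max\{\gamma^+,\gamma^-\}\ge2$. We never need it uniformly along a sequence.

For the macroscopic system, set
\[
E_{BN}=\int_\Omega\bigl[\tfrac12(R+Q)|U|^2+\alpha H_+(\vr_+)+(1-\alpha)H_-(\vr_-)\bigr],\qquad
\mathscr R=\frac{\alpha(1-\alpha)}{\kappa}[p_+(\vr_+)-p_-(\vr_-)]^2 .
\]
Let $E^0_{BN}$ be the same energy for the initial data, with kinetic part $|m^0|^2/(2(R^0+Q^0))$.

\begin{definition}\label{def:BN}
A quadruple $(\alpha,R,Q,U)$ is a \emph{weak solution of \eqref{e q:BN} with energy bound $E^*$} if the following hold.
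\begin{enumerate}
\item[(a)] $0\le\alpha\le1$, $R=\alpha\vr_+$ and $Q=(1-\alpha)\vr_-$ with $\vr_\pm\ge0$, and $U\in L^2(0,T;H^1_0(\Omega))$.
\item[(b)] $(R,Q,U)$ satisfies (a) and (b) of Definition~\ref{def:two}, with pressure $p_{BN}$ and data $(R^0,Q^0,m^0)$.
\item[(c)] For $b\in C^1([0,1])$, the function $b(\alpha)$ is transported by $U$ with source $b(\alpha)\diver U+b'(\alpha)\omega_{BN}$ and datum $b(\alpha^0)$.
\item[(d)] For almost every $\tau$,
\begin{equation}\label{eq:BNenergy}
E_{BN}(\tau)+\int_0^\tau\!\!\int_\Omega\bigl[\Sv(DU):DU+\mathscr R\bigr]\le E^*.
\end{equation}
\end{enumerate}
It is \emph{energy-admissible} if one can take $E^*=E^0_{BN}$.
\end{definition}

Energy-admissible solutions are those of \cite[Definition~3]{BZ}, without the requirement $R,Q\in L^2(Q_T)$.

\subsection{The main results}
\begin{theorem}[Convergence]\label{thm:main}
Let $\gamma^\pm>9/8$ and $0\le\eps_k\to0$; the choice $\eps_k\equiv0$ is allowed. Let $(r_k,q_k,u_k)$ be energy-admissible weak solutions of \eqref{eq:two} with $\eps=\eps_k$. Suppose that $(r_k^0,q_k^0)$ generates the measure \eqref{eq:nu0}, that $m_k^0\rightharpoonup m^0$ in $L^1(\Omega)$, and that the initial energies converge to $E^*<\infty$. Then, along a subsequence,
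\[
\begin{gathered}
r_k\weakstar R\ \text{ in }L^\infty(0,T;L^{\gamma^+}),\qquad q_k\weakstar Q\ \text{ in }L^\infty(0,T;L^{\gamma^-}),\\
u_k\rightharpoonup U\ \text{ in }L^2(0,T;H^1_0),\qquad P_{\eps_k}(r_k,q_k)\rightharpoonup p_{BN}\ \text{ in }L^1_{\rm loc}(Q_T),
\end{gathered}
\]
and $(r_k,q_k)$ generates the Young measure
\begin{equation}\label{eq:structure}
\nu=\alpha\,\delta_{(\vr_+,0)}+(1-\alpha)\,\delta_{(0,\vr_-)},\qquad \vr_+>0\ \text{ on }\{\alpha>0\}.
\end{equation}
The quadruple $(\alpha,R,Q,U)$ is a weak solution of \eqref{eq:BN} with energy bound $E^*$.
\end{theorem}

For the data of \cite{BZ} one has $E^*=E^0_{BN}$. By \eqref{eq:structure}, the label $r_k/(r_k+q_k)$ used there converges weakly to $\alpha$ wherever $\nu$ does not charge the vacuum state $(0,0)$.

\begin{theorem}[Existence]\label{thm:exist}
Let $\gamma^\pm>9/8$.
\begin{enumerate}
\item[\rm(i)] For all data satisfying \eqref{eq:profiles} and $E^0_{BN}<\infty$, system \eqref{eq:BN} has an energy-admissible weak solution on $(0,T)$.
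\item[\rm(ii)] Let $(r^0,q^0,m^0)$ have finite energy and $r^0q^0=0$. If $\max\{\gamma^+,\gamma^-\}\ge2$, or if $r^0\equiv0$, then \eqref{eq:two} with $\eps=0$ has an energy-admissible weak solution with $rq=0$.
\end{enumerate}
\end{theorem}

\begin{remark}[What remains open]\label{rem:open}
We do not reach the full range $\gamma^\pm>1$. The threshold $9/8$ is used only to show that, for each $\zeta\in C_c^\infty(Q_T)$, there is $\sigma\in(0,1)$ with
\begin{equation}\label{eq:M}
\sup_k\|\zeta(r_k+q_k)u_k\|_{L^2(0,T;H^{-1+\sigma}(\R^3))}<\infty.
\end{equation}
Theorem~\ref{thm:main} holds for all $\gamma^\pm>1$ for sequences satisfying \eqref{eq:M}.

Also, if both exponents are below $2$ and one is below $9/5$, we do not know whether \eqref{eq:two} with $\eps=0$ has solutions for all segregated data. In that range the solutions in Theorem~\ref{thm:exist}(i) are obtained as limits with $\eps_k>0$.
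\end{remark}

\subsection{Young measures and comparison with \cite{Hil}}
The barotropic Navier--Stokes system is the case $\eps=0$, $r\equiv0$, $\gamma^\pm=\gamma$ of \eqref{eq:two}. Its solutions carry no phase label. The next result shows that the multifluid structure found by Hillairet is nevertheless inherited by every sequence.

\begin{theorem}\label{thm:NS}
Let $\gamma>9/8$. Let $(\vr_k,u_k)$ be energy-admissible weak solutions of the barotropic system with bounded initial energies. Suppose that $\vr_k^0$ generates $\sum_{i=1}^N\alpha_i^0\delta_{\vr_i^0}$, with $\vr_i^0>0$ for $i<N$, and that $m_k^0\rightharpoonup m^0$ in $L^1(\Omega)$. Then, along a subsequence, $u_k\rightharpoonup U$ in $L^2(0,T;H^1_0)$ and $\vr_k$ generates $\sum_{i=1}^N\alpha_i\delta_{\vr_i}$. With $\overline p=\sum_i\alpha_i\vr_i^\gamma$,
\[
\partial_t(\alpha_i\vr_i)+\diver(\alpha_i\vr_iU)=0,\qquad
\partial_t\alpha_i+\diver(\alpha_iU)=\alpha_i\diver U+\frac{\alpha_i}{\kappa}(\vr_i^\gamma-\overline p),
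\]
with data $\alpha_i^0\vr_i^0$ and $\alpha_i^0$. The momentum equation holds with density $\sum_i\alpha_i\vr_i$, pressure $\overline p$ and datum $m^0$.
\end{theorem}

\section{Proof of Theorem~\ref{thm:main}: preliminaries}\label{sec:prelim}

Set $\beta=\min\{\gamma^+,\gamma^-,3/2\}$. Fix a radial mollifier $0\le\eta\in C_c^\infty(B_1)$ and write $\eta_\ell=\ell^{-3}\eta(\cdot/\ell)$. All convolutions are in space.

\subsection{Renormalized equations and the overlap}
We use the chain rule of DiPerna and Lions \cite{DL} in the following form.

\begin{lemma}\label{lem:DL}
Let $u\in L^2(0,T;H^1_0)$. Let $h\in L^2(Q_T;\R^n)$ be transported by $u$ with source $f\in L^1(Q_T;\R^n)$ and datum $h^0\in L^2(\Omega;\R^n)$. If $\Phi\in C^1(\R^n)$ has bounded gradient, then $\Phi(h)$ is transported with source
\[
\nabla\Phi(h)\cdot f+\bigl(\Phi(h)-h\cdot\nabla\Phi(h)\bigr)\diver u
\]
and datum $\Phi(h^0)$.
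\end{lemma}

The boundary and the initial time are included by extending everything by zero outside $\Omega$, and by $(h,u,f)=(h^0,0,0)$ for $t<0$.

\begin{lemma}[Conservation of the overlap]\label{lem:overlap}
Let $M(r,q)=rq/(r+q)$, with $M(0,0)=0$. If $(r,q,u)$ satisfies {\rm(a)} and {\rm(d)} of Definition~\ref{def:two}, then $\int_\Omega M(r,q)(\tau)=\int_\Omega M(r^0,q^0)$ for almost every $\tau$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:DL} to the bounded pair $(x,y)=(T_n(r),T_n(q))$, with $\Phi=xy/(x+y+\delta)$. The source is
\[
\Bigl[\frac{x^2\partial_x\Phi+y^2\partial_y\Phi}{n}-\frac{\delta xy}{(x+y+\delta)^2}\Bigr]\diver u .
\]
Letting $\delta\to0$, we find that $M_n=M(T_n(r),T_n(q))$ is transported with source $2n^{-1}M_n^2\diver u$. Since $M_n\le\min\{r,q,n\}$, we have $M_n^2/n\le\min\{r,q\}$ and $M_n^2/n\to0$ pointwise. By (d), the source tends to zero in $L^1(Q_T)$. Use test functions depending only on time, and note that $M_n\uparrow M(r,q)$.
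\end{proof}

\subsection{A fractional estimate for the momentum}
In this subsection and the next, $\vr\ge0$, $p\ge0$, $u\in L^2(0,T;H_0^1)$ and $m=\vr u$ satisfy
\begin{equation}\label{eq:generic}
\begin{gathered}
\partial_t\vr+\diver m=0,\qquad \partial_tm+\diver(m\otimes u)+\nabla p=\diver\Sv\quad\text{in }\mathcal D'(Q_T),\\
\esssup_t\int_\Omega(\vr+\vr|u|^2+p)+\int_{Q_T}|\nabla u|^2\le\mathcal E,
\end{gathered}
\end{equation}
where $\Sv=\Sv(Du)$. No constitutive law is imposed on $p$.

\begin{proposition}\label{prop:momentum}
Assume \eqref{eq:generic} and $p\ge c_0\vr^\beta$, where $c_0>0$ and $9/8<\beta\le3/2$. For $0<\sigma<(8\beta-9)/36$ and $\zeta\in C_c^\infty(Q_T)$,
\[
\|\zeta m\|_{L^2(0,T;H^{-1+\sigma}(\R^3))}\le C,
\]
where $C$ depends on the solution only through $c_0$ and $\mathcal E$.
\end{proposition}

We first adapt Serre's proof of his determinant inequality \cite{Serre18} so that it tolerates an error in $H^{1/2}$.

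\begin{lemma}\label{lem:serre}
Let $A\in L^1(\R^3)$ and $S\in H^{1/2}(\R^3)$ be matrix fields supported in a ball $B_L$, with $A$ symmetric and nonnegative. Suppose that $\diver(A-S)=f\in L^1(\R^3)$. For $0<\ell\le1$ and $0<\delta<1/2$,
\[
\bigl\|\det(\eta_\ell*A)^{1/3}\bigr\|_{L^{3/2}}\le C_{L,\delta}\bigl(\|f\|_{L^1}+\ell^{-\delta}\|S\|_{H^{1/2}}\bigr).
\]
\end{lemma}

\begin{proof}
Let $g$ be smooth and positive on $\overline B_{L+3}$, with $\int g\le1$. By \cite[Theorem~1.1]{CNS}, there is a smooth convex $\theta$ with $\det D^2\theta=g$ in $B_{L+3}$ and $\theta=0$ on the boundary. Aleksandrov's maximum principle gives $|\theta|\le C$. By convexity, $|\nabla\theta|\le C$ on $\overline B_{L+2}$, and hence $\int_{B_{L+2}}|D^2\theta|\le C\int_{B_{L+2}}\Delta\theta\le C$.

Let $V$ be the product of $\nabla\theta$ with a cutoff that is supported in $B_{L+2}$ and equals $1$ on $B_{L+1}$. Then $\|V\|_\infty+\|\nabla V\|_1\le C$, so that $\|V(\cdot+y)-V\|_2^2\le C|y|$. Consequently $\|V\|_{H^{1/2-\delta}}\le C$. The arithmetic--geometric mean inequality now gives
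\[
3\int\bigl(g\det(\eta_\ell*A)\bigr)^{1/3}\le\int(\eta_\ell*A):\nabla V
=\int(\eta_\ell*S):\nabla V-\int(\eta_\ell*f)\cdot V.
\]
The right-hand side is at most $C\|\eta_\ell*S\|_{H^{1/2+\delta}}+C\|f\|_1$, and $\|\eta_\ell*S\|_{H^{1/2+\delta}}\le C\ell^{-\delta}\|S\|_{H^{1/2}}$. Take the supremum over $g$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:momentum}]
Choose $\chi\in C_c^\infty(Q_T)$ with $0\le\chi\le1$ and $\chi=1$ on the support of $\zeta$. Products with $\chi$ are extended by zero to $\R\times\R^3$. Put $s=(8\beta-9)/18$ and let $0<\ell\le1$.

\paragraph{Integration in time in a moving frame.}
For $v\in B_1$ let
\[
N=\vr(u-v),\qquad K=\vr(u-v)\otimes(u-v)+p\Id,\qquad D_v=\partial_t+v\cdot\nabla .
\]
The two equations in \eqref{eq:generic} give $D_vN+\diver(K-\Sv)=0$. Hence
\begin{equation}\label{eq:moving}
D_v(\chi N)+\diver(\chi K-\chi\Sv)=N\,D_v\chi+(K-\Sv)\nabla\chi .
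\end{equation}
Define
\[
A^v(y)=\int(\chi K)(t,y+tv)\dd t,\qquad S^v(y)=\int(\chi\Sv)(t,y+tv)\dd t .
\]
These fields are supported in a fixed ball. Integrating \eqref{eq:moving} along the lines $x=y+tv$ shows that $\|\diver(A^v-S^v)\|_1\le C$.

For most $v$, the field $S^v$ gains half a derivative, as in the averaging lemma of \cite{GLPS}. Indeed, $\widehat{S^v}(\xi)=\widetilde S(-v\cdot\xi,\xi)$, where $\widetilde S$ is the space--time Fourier transform of $\chi\Sv$, and
\[
\int_{B_1}|\widetilde S(-v\cdot\xi,\xi)|^2\dd v\le\frac{\pi}{|\xi|}\int_\R|\widetilde S(\tau,\xi)|^2\dd\tau .
\]
Since also $\|S^v\|_2\le C$, the quantity $\Lambda_v=1+\|S^v\|_{H^{1/2}}$ satisfies
\begin{equation}\label{eq:Lambda}
\int_{B_1}\Lambda_v^2\dd v\le C .
\end{equation}

\paragraph{The determinant.}
Fix $v$ with $\Lambda_v<\infty$. Let $w,a,e,\Pi$ be the functions of $(t,y)$ obtained by evaluating
\[
\eta_\ell*(\chi N),\qquad \eta_\ell*(\chi\vr),\qquad \eta_\ell*(\chi\vr|u-v|^2),\qquad \eta_\ell*(\chi p)
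\]
at $(t,y+tv)$. The Cauchy--Schwarz and Jensen inequalities and the energy bound give
\begin{equation}\label{eq:pointwise}
|w|^2\le ae,\qquad \Pi\ge c_0a^\beta,\qquad e+|w|\le C\ell^{-3},\qquad \iint e\le C .
\end{equation}
We have $\eta_\ell*A^v=X+Y\Id$, where $X$ is a nonnegative matrix with $\tr X=\int e\dd t$, and $Y=\int\Pi\dd t$. Since $\det(X+Y\Id)\ge Y^2\tr X$, H\"older's inequality gives
\[
\det(\eta_\ell*A^v)^{1/3}\ge\int e^{1/3}\Pi^{2/3}\dd t\ge c\,I(y),\qquad I(y):=\int|w|^{2/3}a^{(2\beta-1)/3}\dd t .
\]
Lemma~\ref{lem:serre}, with $\delta=s$, therefore yields
\begin{equation}\label{eq:I}
\|I\|_{L^{3/2}}\le C\ell^{-s}\Lambda_v .
\end{equation}

\paragraph{Regularity in time.}
Mollifying \eqref{eq:moving}, we obtain
\[
\iint|\partial_tw|\le C\ell^{-1},\qquad |\partial_tw|\le C\ell^{-4}+C\ell^{-5/2}\|\nabla u(t)\|_2 .
\]
Let $w_*(y)=\max_t|w(t,y)|$. As $w$ has compact support in time,
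\begin{equation}\label{eq:time}
\|w_*\|_{L^1}\le C\ell^{-1},\qquad |w(t,y)-w(t',y)|\le C\ell^{-4}|t-t'|+C\ell^{-5/2}|t-t'|^{1/2}.
\end{equation}

\paragraph{The $L^2$ norm of $w$.}
We distinguish three regions.

First let $w_*(y)>\ell^{-5/2}$. Since $w_*\le C\ell^{-3}$, the second estimate in \eqref{eq:time} shows that $|w|\ge w_*/2$ on a time interval of length $c\ell^4w_*$. By \eqref{eq:pointwise} we have $a\ge c\ell^3|w|^2$, and so
\[
I\ge c\ell^{2\beta-1}\int|w|^{4\beta/3}\dd t\ge c\ell^{2\beta+3}w_*^{1+4\beta/3}.
\]
Using $4\beta/3\le2$ and both of these inequalities, we get
\[
\int|w|^2\dd t\le C\ell^{1-2\beta}w_*^{2-4\beta/3}I\le C\ell^{-3\beta-1/2}w_*^{3/2-2\beta}I^{3/2}\le C\ell^{-2+(8\beta-9)/4}I^{3/2}.
\]
By \eqref{eq:I}, this region contributes at most $C\ell^{-2+3s}\Lambda_v^{3/2}$ to $\iint|w|^2$.

Next, where $a\le\ell^{-2+s}$, we have $|w|^2\le\ell^{-2+s}e$. This region contributes at most $C\ell^{-2+s}$.

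In the remaining region $w_*\le\ell^{-5/2}$ and $a>\ell^{-2+s}$. There
\[
|w|^2\le\ell^{-5/2}\,\ell^{(2-s)(2\beta-1)/3}\,w_*^{1/3}\,|w|^{2/3}a^{(2\beta-1)/3}.
\]
By \eqref{eq:I} and \eqref{eq:time}, $\int w_*^{1/3}I\dd y\le C\ell^{-1/3-s}\Lambda_v$. The total power of $\ell$ is
\[
-2+\frac{8\beta-9}{6}-\frac{2\beta-1}{3}\,s-s\ge-2+s .
\]

Altogether, $\|\eta_\ell*(\chi(m-\vr v))\|^2_{L^2(\R^4)}\le C\ell^{-2+s}\Lambda_v^2$. The mean of $m-\vr v$ over $v\in B_1$ is $m$. Thus \eqref{eq:Lambda} gives
\[
\|\eta_\ell*(\chi m)\|_{L^2(\R^4)}^2\le C\ell^{-2+s},\qquad 0<\ell\le1.
\]
Since $|\widehat\eta(\ell\xi)|\ge1/2$ for $|\xi|\le c/\ell$, summation over dyadic $\ell$ bounds $\chi m$ in $L^2(0,T;H^{-1+\sigma})$ for $\sigma<s/2$. Finally, $\zeta m=\zeta\chi m$.
\end{proof}

\subsection{The effective viscous flux}
We need the following fact; see \cite{BB}. If $f\in L^1\cap H^{-1}(\R^3)$, $W\in H^1(\R^3)$ and $fW\in L^1$, then
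\begin{equation}\label{eq:BB}
\int fW=\av{f,W}_{H^{-1},H^1}.
\end{equation}
For bounded $W$ this follows by mollification. The general case follows by truncating $W$.

\begin{lemma}\label{lem:flux}
Assume \eqref{eq:generic} and put $F=\kappa\diver u-p$. Let $\zeta\in C_c^\infty(Q_T)$ and $\sigma\in(0,1)$ be such that $\|\zeta m\|_{L^2H^{-1+\sigma}}\le\mathcal E$. Let $h\in L^\infty(Q_T)$ satisfy $\partial_th+\diver(hu)=f\in L^2(Q_T)$. Then, for all $\ell$ smaller than a constant depending on $\zeta$,
\[
\Bigl|\int_{Q_T}\zeta F\,(h-\eta_\ell*h)\Bigr|\le C\ell^\sigma\bigl(\|h\|_\infty+\|f\|_2\bigr).
\]
The constant depends on the solution only through $\mathcal E$.
\end{lemma}

\begin{proof}
Normalize $\|h\|_\infty+\|f\|_2=1$, and extend $h,u,f$ by zero outside $\Omega$. The Newtonian potential $\vartheta_\ell$ of the radial function $\eta_{\ell/2}-\eta_\ell$ is smooth and supported in $\overline B_\ell$. It satisfies $\|\nabla^j\vartheta_\ell\|_1\le C\ell^{2-j}$.

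Set $\Psi=\vartheta_\ell*h$, so that $|\nabla\Psi|\le C\ell$. The field $\phi=\zeta\nabla\Psi$ is Lipschitz in $x$, and $\partial_t\phi\in L^2_tL^\infty_x$. It is therefore admissible in the momentum equation. We have
\[
\int\Sv:\nabla\phi=\int(\kappa\diver u\diver\phi+\mu\curl u\cdot\curl\phi),\qquad \curl\phi=\nabla\zeta\times\nabla\Psi .
\]
All terms containing a derivative of $\zeta$ are $O(\ell)$. Thus
\[
\int_{Q_T}\zeta F\,(\eta_{\ell/2}*h-\eta_\ell*h)=\int_{Q_T}\zeta m\cdot W+O(\ell),
\]
where $W=(\partial_t+u\cdot\nabla)\nabla\Psi$ on the support of $\zeta$. By the equation for $h$, we may take
\[
W(x)=\int\nabla^2\vartheta_\ell(x-y)\,\bigl(u(x)-u(y)\bigr)h(y)\dd y+(\nabla\vartheta_\ell*f)(x).
\]
Use $\|u-u(\cdot-y)\|_2\le|y|\,\|\nabla u\|_2$ in this formula and in its derivative. At almost every time we obtain
\[
\ell^{-1}\|W\|_2+\|\nabla W\|_2\le C\bigl(\|\nabla u\|_2+\|f\|_2\bigr).
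\]
By interpolation, $\|W\|_{L^2H^{1-\sigma}}\le C\ell^\sigma$. Moreover $|W|-C|u|$ is bounded above by a function in $L^2_tL^\infty_x$, so $|m||W|$ is integrable. Hence \eqref{eq:BB} gives $|\int\zeta m\cdot W|\le C\ell^\sigma$.

Sum the resulting estimates over the scales $2^{-j}\ell$. The sum converges to the required integral, because $F\in L^1$ and $\eta_{2^{-j}\ell}*h\to h$ boundedly and almost everywhere.
\end{proof}

\subsection{Convergence following from the uniform estimates}\label{sec:conv}
Consider the sequence in Theorem~\ref{thm:main}, and write $\vr_k=r_k+q_k$, $m_k=\vr_ku_k$ and $p_k=P_{\eps_k}(r_k,q_k)$. For $u\in H^1_0$,
\begin{equation}\label{eq:divcurl}
\int_\Omega\Sv(Du):Du=\int_\Omega\bigl(\mu|\curl u|^2+\kappa|\diver u|^2\bigr).
\end{equation}
Thus \eqref{eq:energy} gives \eqref{eq:generic} uniformly in $k$. Since $p_k+1\ge c_0\vr_k^\beta$, Proposition~\ref{prop:momentum} applied with $p=p_k+1$ proves \eqref{eq:M}. From now on we use only \eqref{eq:M} and $\gamma^\pm>1$.

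Pass to a subsequence along which $r_k,q_k,u_k$ converge weakly to $R,Q,U$, and along which $(r_k,q_k,\diver u_k)$ generates a Young measure $\widetilde\nu$. We denote its variables by $(r,q,D)$ and its $(r,q)$-marginal by $\nu$.

\paragraph{The pressure.}
Take $0\le b\le1$ in $\mathcal B_0$ with $b=0$ on $[0,1/2]$ and $b=1$ on $[1,\infty)$. Let $h=b(r_k/n)$. Its source is bounded in $L^2$, uniformly in $k$ and $n$, and $\|h(t)\|_1\le C/n$. For $\zeta\ge0$, Lemma~\ref{lem:flux} gives
\[
\int\zeta p_kh\le\kappa\Bigl|\int\zeta h\diver u_k\Bigr|+C\|\eta_\ell*h\|_\infty+C\ell^\sigma\le C\bigl(n^{-1/2}+\ell^{-3}n^{-1}+\ell^\sigma\bigr).
\]
Choose $\ell=n^{-1/4}$ and argue in the same way for $q_k$. For large $n$ we obtain
\begin{equation}\label{eq:tail}
\int\zeta p_k\one_{\{\vr_k>2n\}}\le Cn^{-\sigma/4}.
\end{equation}
Also $P_{\eps_k}\to P_0$ uniformly on bounded sets. Hence $B(r_k,q_k)p_k\rightharpoonup\av{\nu,BP_0}$ in $L^1_{\rm loc}(Q_T)$ for every bounded continuous $B$. In particular,
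\[
p_k\rightharpoonup\overline p:=\av{\nu,P_0}\in L^\infty(0,T;L^1(\Omega)).
\]

\paragraph{The mass fluxes.}
For $b\in\mathcal B$, the sequence $b(r_k)$ is bounded, and its time derivative is bounded in $L^2(0,T;H^{-1})$. It therefore converges strongly in $L^2(0,T;H^{-1})$, and
\begin{equation}\label{eq:bu}
b(r_k)u_k\rightharpoonup\av{\nu,b(r)}U\quad\text{in }L^2(Q_T).
\end{equation}
Since $0\le z-T_n(z)\le\min\{z,n^{1-\beta}z^\beta\}$, the Cauchy--Schwarz inequality gives
\[
\|(r_k-T_n(r_k))u_k\|_{L^1(Q_T)}\le Cn^{(1-\beta)/2}.
\]
The fluxes $r_ku_k$ are bounded in $L^\infty(0,T;L^{2\beta/(\beta+1)})$, and $\av{\nu,T_n(r)}\uparrow R$. It follows that $r_ku_k\rightharpoonup RU$. Likewise $q_ku_k\rightharpoonup QU$. So $R$ and $Q$ are transported by $U$ with zero source. By convexity of $(\vr,m)\mapsto|m|^2/\vr$, we also have $(R+Q)|U|^2\in L^\infty(0,T;L^1)$.

\paragraph{The momentum equation.}
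The derivative $\partial_t(\zeta m_k)$ is bounded in $L^2(0,T;H^{-3})$. By \eqref{eq:M} and the Aubin--Lions lemma, $\zeta m_k\to\zeta(R+Q)U$ strongly in $L^2(0,T;H^{-1})$. Pairing with $u_k$ and using \eqref{eq:BB}, we obtain
\[
m_k\otimes u_k\to(R+Q)U\otimes U\quad\text{in }\mathcal D'(Q_T).
\]
The convective terms and the pressures are bounded in $L^\infty(0,T;L^1)$. Their convergence therefore extends to test functions that do not vanish at $t=0$. Thus $(R+Q,U)$ satisfies the momentum equation with pressure $\overline p$ and datum $m^0$.

\paragraph{The flux identity.}
Set $F_k=\kappa\diver u_k-p_k$ and $F=\kappa\diver U-\overline p\in L^1(Q_T)$. Let $b\in\mathcal B_0$, $h_k=b(r_k)$ and $h=\av{\nu,b(r)}$. For fixed $\ell$, the equation for $h_k$ makes $\eta_\ell*h_k$ equicontinuous on the support of $\zeta$. This sequence therefore converges uniformly there. Lemma~\ref{lem:flux} gives
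\[
\limsup_k\Bigl|\int\zeta F_kh_k-\int\zeta F\,\eta_\ell*h\Bigr|\le C\ell^\sigma .
\]
Let $\ell\to0$, and repeat the argument for $q_k$. Almost everywhere in $Q_T$ we obtain
\begin{equation}\label{eq:EVF}
\kappa\av{\widetilde\nu,BD}-\av{\nu,BP_0}=\av{\nu,B}F\qquad\text{for }B=b(r)\text{ and for }B=b(q).
\end{equation}

\section{Identification of the pressure}\label{sec:pressure}

\subsection{Heuristic explanation}
Identity \eqref{eq:EVF} says that material of phase $+$ with density $z$ expands at the rate $(F+p_+(z))/\kappa$, where $F$ does not oscillate. Along the flow, its density should therefore obey
\[
\kappa\frac{\mathrm d}{\mathrm dt}\log z=-F-p_+(z).
\]
Two solutions of this equation with the same initial value coincide, because $p_+$ is increasing. So each atom of the Young measure should remain an atom. The flow is too rough for this argument, and we replace it by an entropy estimate.

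\subsection{The equation for each phase}\label{sec:kin}
In this subsection we use only that the initial Young measure $\nu^0$ is carried by the axes $\{rq=0\}$. The functions $M(r_k^0,q_k^0)\le r_k^0$ are equi-integrable, so their integrals tend to $\int_\Omega\av{\nu^0,M}=0$. By Lemma~\ref{lem:overlap}, $M(r_k,q_k)\to0$ in $L^1(Q_T)$. Hence $\nu_{t,x}$ is also carried by the axes, for almost every $(t,x)$.

A finite signed measure on the union of the axes is determined by its two marginals. Applying \eqref{eq:EVF} to a countable determining family of functions $b$, we conclude that
\begin{equation}\label{eq:cond}
\av{\widetilde\nu,BD}=\av{\nu,Bd},\qquad d:=\frac{F+P_0}{\kappa}=\diver U+\frac{P_0-\overline p}{\kappa},
\end{equation}
for all bounded Borel $B=B(r,q)$. In other words, $d$ is the conditional mean of $D$ given $(r,q)$. Jensen's inequality gives $\av{\nu,d^2}\le\av{\widetilde\nu,D^2}$. For every bounded $\psi\ge0$ it follows that
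\begin{equation}\label{eq:lsc}
\liminf_k\int_{Q_T}\psi|\diver u_k|^2\ge\int_{Q_T}\psi\av{\nu,d^2}
=\int_{Q_T}\psi\Bigl[|\diver U|^2+\frac{\av{\nu,(P_0-\overline p)^2}}{\kappa^2}\Bigr].
\end{equation}
In particular, $\av{\nu,d^2}\in L^1(Q_T)$.

By \eqref{eq:bu} and \eqref{eq:cond}, we can pass to the limit in the renormalized equations. For $b\in\mathcal B$, the function $\av{\nu,b(r)}$ is transported by $U$ with source $\av{\nu,b^\sharp(r)d}$ and datum $\av{\nu^0,b(r)}$. The same holds with $q$ in place of $r$.

Define measures on $[0,\infty)$ by
\[
\av{\nu_+,b}=\av{\nu,\one_{\{r>0\}}b(r)},\qquad \av{\nu_-,b}=\av{\nu,\one_{\{r=0\}}b(q)},
\]
and define $\nu_\pm^0$ in the same way. Thus vacuum is assigned to the second phase. Put $d_\pm(z)=(F+p_\pm(z))/\kappa$. We claim that, for every $b\in\mathcal B$,
\begin{equation}\label{eq:K}
\av{\nu_\pm,b}\ \text{ is transported by $U$ with source }\av{\nu_\pm,b^\sharp d_\pm}\text{ and datum }\av{\nu_\pm^0,b}.
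\end{equation}
For $\nu_+$, use the functions $b_\delta=b(z)z/(z+\delta)$. Then $b_\delta\to\one_{\{z>0\}}b$ and $b_\delta^\sharp\to\one_{\{z>0\}}b^\sharp$ boundedly, while $d=d_+(r)$ holds $\nu$-almost everywhere on $\{r>0\}$. For $\nu_-$, use the identity $\av{\nu_-,b}=\av{\nu,b(q)}-b(0)\av{\nu_+,1}$.

\subsection{Rigorous argument for every exponent $\gamma>1$}
The next proposition concerns equation \eqref{eq:K} alone. Its symbols are local to this subsection.

\begin{proposition}[Point masses are preserved]\label{prop:rigid}
Let $\gamma>1$, $U\in L^2(0,T;H^1_0)$, $F\in L^1(Q_T)$ and $d(z)=(F+z^\gamma)/\kappa$. Let $\nu_{t,x}$ be a measurable family of nonnegative measures on $[0,\infty)$, with $\alpha:=\av{\nu,1}\le1$ and $\av{\nu,d^2}\in L^1(Q_T)$. Suppose that, for every $b\in\mathcal B$, the function $\av{\nu,b}$ is transported by $U$ with source $\av{\nu,b^\sharp d}$ and datum $\alpha^0b(\vr^0)$.

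Then $\nu=\alpha\delta_\vr$ almost everywhere, for some measurable $\vr\ge0$. Moreover, with $R=\alpha\vr$ and $b\in\mathcal B_0$, the function $b(R)$ is transported with source $b^\sharp(R)\diver U$ and datum $b(\alpha^0\vr^0)$.
\end{proposition}

\begin{proof}
Almost everywhere, $\av{\nu,z^2}$ is finite. Put
\[
R=\av{\nu,z},\qquad R_n=\av{\nu,T_n},\qquad G=\av{\nu,d},\qquad S_n=\tfrac1n\av{\nu,T_n^2d}.
\]
Let $\vr=R/\alpha$ and $\vr_n=R_n/\alpha$ on $\{\alpha>0\}$, and let both be zero elsewhere. Then $R_n\uparrow R$ and $\vr_n\uparrow\vr$. The bounded functions $\alpha$ and $R_n$ are transported with sources $G$ and $S_n$. Both sources vanish on $\{\alpha=0\}$.

\paragraph{The truncation error.}
We show that, for every $L>0$,
\begin{equation}\label{eq:Sn}
\one_{\{R_n\le L\}}S_n\to0\quad\text{in }L^1(Q_T).
\end{equation}
Let $z_0=|F|^{1/\gamma}\le1+|F|$. For $z>z_0$ we have $(z-z_0)^\gamma\le z^\gamma-|F|\le\kappa d$. Hence $(z-z_0)_+^2\le1+\kappa^2d^2$. From $T_n\le z_0+(z-z_0)_+$ and Young's inequality we get $T_n^2\le2z_0T_n+(z-z_0)_+^2$. On $\{R_n\le L\}$, therefore,
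\[
n^{-2}\av{\nu,T_n^4}\le\av{\nu,T_n^2}\le2L(1+|F|)+1+\kappa^2\av{\nu,d^2}.
\]
The right-hand side is integrable and independent of $n$. The left-hand side tends to zero almost everywhere, because $n^{-2}T_n^4\le\min\{z^2,z^4/n^2\}$. Since $|S_n|^2\le n^{-2}\av{\nu,T_n^4}\av{\nu,d^2}$, dominated convergence and the Cauchy--Schwarz inequality prove \eqref{eq:Sn}.

\paragraph{Renormalization of the means.}
Let $b\in\mathcal B_0$. By Lemma~\ref{lem:DL}, $b(R_n)$ has source $b'(R_n)S_n+b^\sharp(R_n)\diver U$. Letting $n\to\infty$ and using \eqref{eq:Sn}, we obtain the asserted equation for $b(R)$.

Next apply Lemma~\ref{lem:DL} to the pair $(\alpha+\delta,R_n)$, whose sources are $G+\delta\diver U$ and $S_n$. Take $\Phi(x,y)=x\,b(y/x)$. This function is homogeneous of degree one, and $\nabla\Phi=(b^\sharp,b')(y/x)$. As $\delta\to0$, we find that $\alpha b(\vr_n)$ has source $b^\sharp(\vr_n)G+b'(\vr_n)S_n$. Since $R_n\le\vr_n$, the last term tends to zero in $L^1$ by \eqref{eq:Sn}. Hence
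\begin{equation}\label{eq:mean}
\alpha b(\vr)\ \text{ is transported by $U$ with source }b^\sharp(\vr)G\text{ and datum }\alpha^0b(\vr^0).
\end{equation}
This extends to all $b\in\mathcal B$.

\paragraph{Vanishing of the oscillation defect.}
Let $L_n(z)=-z\log(1+n/z)$, with $L_n(0)=0$. Then
\[
L_n\in\mathcal B,\qquad L_n^\sharp=-T_n,\qquad L_n''(z)=\frac{n^2}{z(n+z)^2}.
\]
The second derivative is positive and increases with $n$. By Jensen's inequality,
\[
\mathcal J_n:=\av{\nu,L_n}-\alpha L_n(\vr)\ge\mathcal J_1\ge0 .
\]
By the hypothesis and \eqref{eq:mean}, $\mathcal J_n$ has datum zero and source $T_n(\vr)G-\av{\nu,T_nd}$. Both $T_n$ and $d$ increase with $z$, so Chebyshev's inequality gives $\av{\nu,T_nd}\ge\vr_nG$. For almost every $\tau$ we conclude that
\begin{equation}\label{eq:J}
\int_\Omega\mathcal J_1(\tau)\le\int_\Omega\mathcal J_n(\tau)\le\int_{Q_T}|T_n(\vr)-\vr_n|\,|G| .
\end{equation}

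The last integrand tends to zero almost everywhere. To dominate it, work on $\{\alpha>0\}$. Since $T_n$ is $1$-Lipschitz,
\[
\alpha|T_n(\vr)-\vr_n|^2\le\av{\nu,(z-\vr)^2}=\frac1{2\alpha}\iint(z-z')^2\dd\nu(z)\dd\nu(z').
\]
Now $(z-z')^2\le1+(z^\gamma-z'^\gamma)^2=1+\kappa^2(d(z)-d(z'))^2$. So the right-hand side is at most $1+\kappa^2\av{\nu,d^2}$. Together with $G^2\le\alpha\av{\nu,d^2}$, this gives
\[
|T_n(\vr)-\vr_n|\,|G|\le\bigl(1+\kappa^2\av{\nu,d^2}\bigr)^{1/2}\av{\nu,d^2}^{1/2}\in L^1(Q_T).
\]
Letting $n\to\infty$ in \eqref{eq:J} yields $\mathcal J_1=0$. As $L_1$ is strictly convex, $\nu=\alpha\delta_\vr$.
\end{proof}

\subsection{The limiting pressure and the equation for the fraction}
By \eqref{eq:profiles} and \eqref{eq:nu0}, we have $\nu_+^0=\alpha^0\delta_{\vr_+^0}$ and $\nu_-^0=(1-\alpha^0)\delta_{\vr_-^0}$. In view of \eqref{eq:lsc} and \eqref{eq:K}, Proposition~\ref{prop:rigid} applies to both $\nu_+$ and $\nu_-$. With $\alpha=\av{\nu_+,1}$, it gives \eqref{eq:structure} and the renormalized equations for $R=\alpha\vr_+$ and $Q=(1-\alpha)\vr_-$. It also gives $\overline p=\av{\nu,P_0}=p_{BN}$.

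Taking $b=1$ in \eqref{eq:K}, we see that $\alpha$ is transported with datum $\alpha^0$ and source
\[
\av{\nu_+,d_+}=\alpha\diver U+\frac\alpha\kappa\bigl(p_+(\vr_+)-p_{BN}\bigr)=\alpha\diver U+\omega_{BN}.
\]
This source belongs to $L^2(Q_T)$ by \eqref{eq:lsc}. Lemma~\ref{lem:DL} now gives (c) of Definition~\ref{def:BN}.

\section{Passage to the limit in the energy inequality}\label{sec:energy}
Multiply \eqref{eq:energy} by $0\le\varphi\in C_c(0,T)$ and integrate in $\tau$. The kinetic energy is weakly lower semicontinuous as a function of $(\vr_k,m_k)$. For the internal energy, $H_{\eps_k}\ge H_0\ge0$, and \eqref{eq:structure} gives
\[
\av{\nu,H_0}=\alpha H_+(\vr_+)+(1-\alpha)H_-(\vr_-).
\]
The dissipation appears with the weight $\psi(t)=\int_t^T\varphi$, and we split it by \eqref{eq:divcurl}. The curl term is weakly lower semicontinuous. For the divergence term we use \eqref{eq:lsc}, noting that \eqref{eq:structure} gives
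\[
\kappa^{-1}\av{\nu,(P_0-\overline p)^2}=\mathscr R.
\]
Therefore
\[
\int_0^T\varphi(\tau)\Bigl[E_{BN}(\tau)+\int_0^\tau\!\!\int_\Omega\bigl(\Sv(DU):DU+\mathscr R\bigr)-E^*\Bigr]\dd\tau\le0 .
\]
Since $\varphi\ge0$ is arbitrary, \eqref{eq:BNenergy} follows. This proves Theorem~\ref{thm:main}, together with the conditional statement in Remark~\ref{rem:open}.\qed

\section{Existence and the barotropic system}\label{sec:cons}

\subsection{Proof of Theorem~\ref{thm:exist}}
We use the following special case of \cite[Theorem~1]{NP}, in which both growth exponents equal $\Gamma$. Let $\eps>0$. Let $r^0,q^0,m^0$ be bounded, with $r^0$ and $q^0$ bounded away from zero. Then \eqref{eq:two} has a weak solution with
\[
r,q\in L^\infty(0,T;L^\Gamma),\qquad \underline a\,r\le q\le\overline a\,r,
\]
for some constants $0<\underline a<\overline a$. It satisfies \eqref{eq:energy} with $H_\eps$ replaced on both sides by $H_\eps-\Theta$, where $\Theta(r,q)=rH_\eps(1,q/r)$.

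Since $r,q\in L^2(Q_T)$, Lemma~\ref{lem:DL} gives the renormalized equations. The function $\Theta$ is homogeneous of degree one, and its gradient is bounded on the cone $\underline a\,r\le q\le\overline a\,r$. Applying Lemma~\ref{lem:DL} to $\Theta(r+\delta,q+\overline a\delta)$ and letting $\delta\to0$ shows that $\int_\Omega\Theta(r,q)$ is conserved. The solution therefore satisfies Definition~\ref{def:two}.

\paragraph{Proof of (i).}
Let $u^0=m^0/(R^0+Q^0)$, with $u^0=0$ on vacuum. Choose $\chi_j\in\{0,1\}$ with $\chi_j\weakstar\alpha^0$. For $j,n\ge1$ consider the data
\[
r^0=\chi_j\min\{\vr_+^0,n\}+\tfrac1j,\qquad q^0=(1-\chi_j)\min\{\vr_-^0,n\}+\tfrac1j,
\]
with momentum $(r^0+q^0)u^0\one_{\{|u^0|\le n\}}$. Let first $j\to\infty$ and then $n\to\infty$. The Young measures converge to $\nu^0$, the momenta converge weakly to $m^0$, and the energies with $\eps=0$ converge to $E^0_{BN}$. Take a diagonal sequence $(r_k^0,q_k^0,m_k^0)$ with these three properties.

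Choose $\eps_k>0$ with $\eps_k\to0$ and $\eps_k\int_\Omega(r_k^0+q_k^0)^\Gamma\to0$. Theorem~\ref{thm:main} applies to the corresponding solutions, with $E^*=E^0_{BN}$. This proves (i).

\paragraph{Proof of (ii).}
Carry out the preceding construction with $\alpha^0=\one_{\{r^0>0\}}$, $\vr_+^0=r^0$ and $\vr_-^0=q^0$. Then $\nu^0=\delta_{(r^0,q^0)}$. Under either hypothesis $\min\{R,Q\}\in L^2(Q_T)$; if $r^0\equiv0$, this is because $R\equiv0$ by conservation of mass. Lemma~\ref{lem:overlap}, applied to $(R,Q,U)$, gives $RQ=0$.

Where $R=0$, \eqref{eq:structure} gives $\alpha=0$, so $\nu=\delta_{(0,Q)}$. Now exchange the roles of $r$ and $q$ in Section~\ref{sec:kin}. The restriction of $\nu$ to $\{q=0\}$ satisfies \eqref{eq:K} with $d_+$ and the initial measure $\one_{\{q^0=0\}}\delta_{r^0}$. By Proposition~\ref{prop:rigid} it is a point mass. Hence $\nu=\delta_{(R,0)}$ where $Q=0$.

Thus $\nu=\delta_{(R,Q)}$ almost everywhere. In particular $p_{BN}=P_0(R,Q)$, and \eqref{eq:BNenergy} implies \eqref{eq:energy} for $(R,Q,U)$.\qed

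\subsection{Proof of Theorem~\ref{thm:NS}}
Apply Sections~\ref{sec:conv} and~\ref{sec:kin} with $r_k\equiv0$ and $q_k=\vr_k$. Let $\nu$ now denote the Young measure of $\vr_k$, and put $\vr=\av{\nu,z}$ and $d=(F+z^\gamma)/\kappa$. We obtain the mass equation, the momentum equation with $\overline p=\av{\nu,z^\gamma}$, and \eqref{eq:K} for $\nu$, with $\av{\nu,d^2}\in L^1(Q_T)$. It remains to split $\nu$ into phases.

Put $y=z/(1+z)$, and let $\mathsf M_t$ be the image of $z\,\nu_{t,x}(\mathrm dz)\dd x$ under $(x,z)\mapsto(x,y)$. For $g\in C^1([0,1])$, the function $b(z)=zg(y)$ is the sum of $g(1)z$ and an element of $\mathcal B$. It satisfies $b^\sharp=-z\,y(1-y)g'(y)$. Hence the mass equation and \eqref{eq:K} say that $\mathsf M_t$ solves the continuity equation in $\R^4$ with velocity
\[
\bigl(U,\,-y(1-y)d\bigr).
\]
This velocity is square integrable with respect to $\mathsf M_t\dd t$, because $\vr|U|^2$ and $\av{\nu,d^2}$ are integrable.

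By the superposition principle \cite[Lemma~8.1.2 and Theorem~8.2.1]{AGS}, the measures $\mathsf M_t$ are the time marginals of a measure on integral curves of this velocity. Write $\mathsf M_0=\sum_i\mathsf M_0^i$, where $\mathsf M^i_0$ corresponds to $\alpha_i^0\delta_{\vr_i^0}$. Weight each curve by the value of $\mathrm d\mathsf M_0^i/\mathrm d\mathsf M_0$ at its starting point. This produces nonnegative solutions $\mathsf M^i_t$ of the same continuity equation, with data $\mathsf M_0^i$ and sum $\mathsf M_t$. They have the form $\mathsf M^i=c_i\mathsf M$, with Borel functions $0\le c_i(t,x,z)\le1$.

For $i<N$ put $\nu_i=\one_{\{z>0\}}c_i\nu$, and put $\nu_N=\nu-\sum_{i<N}\nu_i\ge0$. The choice $g=1$ gives the mass equation for each $\av{\nu_i,z}$.

Every $b\in\mathcal B_0$ that vanishes near zero has the form $zg(y)$ with $g\in C^1([0,1])$. So $\nu_i$ satisfies \eqref{eq:K} for such $b$, with datum $\alpha_i^0b(\vr_i^0)$. For $i<N$, neither $\nu_i$ nor its initial measure charges $z=0$. Multiplying $b$ by a cutoff at $z=\delta$ and letting $\delta\to0$ therefore extends \eqref{eq:K} to all of $\mathcal B$. For $\nu_N$ it follows by subtraction.

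Proposition~\ref{prop:rigid} gives $\nu_i=\alpha_i\delta_{\vr_i}$ for every $i$. The choice $b=1$ gives the equation for $\alpha_i$.\qed

\end{document}
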